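\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{dsfont}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dist}{\operatorname{dist}}
\setlist[enumerate]{topsep=0pt,partopsep=0pt,label=(\roman*)}

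\title[CONDENSATION OF VERTEX-REINFORCED RANDOM WALKS]{CONDENSATION OF SUBLINEARLY VERTEX-REINFORCED RANDOM WALKS ON FINITE GRAPHS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the vertex-reinforced random walk (VRRW) with weight of order $k^{\alpha}$, $0<\alpha<1$, on an arbitrarily large finite graph, and determine when it almost surely spends most of its time in a region of bounded size. On tori of any dimension, and on planar graphs of bounded degree, the threshold is $\alpha=1/2$. For the class of all graphs of maximal degree $D$, it is $\alpha=D/(D+2\sqrt{D-1})$. Above the threshold, the frequencies of visits decay doubly exponentially away from a random center, with constants that do not depend on the graph.

On tori we also describe the critical behavior. The transition takes place in a window of width $L^{-2}$, where $L$ is the side length. Just above this window the limiting occupation measure is asymptotically Gaussian, with variance $\alpha/(2d(2\alpha-1))$ in each of the $d$ directions. These results rest on one inequality: the Markov chain that the walk builds in the limit has spectral gap at least $2-1/\alpha$.
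\end{abstract}
\maketitle

\section{General introduction}

\subsection{Definitions and main results}
Let $G=(V,E)$ be a finite connected simple graph with at least two vertices. Adjacency is denoted by $\sim$ and the graph distance by $\dist$. Given $\alpha\in(0,1)$, a \emph{weight of exponent $\alpha$} is a continuous function $w:[0,\infty)\to(0,\infty)$ which is $C^1$ near infinity and satisfies, for some $\delta\in(0,1/3]$,
\begin{equation}\label{weight}
\frac{t\,w'(t)}{w(t)}=\alpha+O(t^{-\delta}),\qquad t\to\infty.
\end{equation}
The usual examples are $w(t)=(1+t)^\alpha$ and $w(t)=1+\beta t^\alpha$ with $\beta>0$.

\begin{definition}[VRRW]
Fix $a_i\geq 0$, $i\in V$, and a starting point $X_0\in V$. The vertex-reinforced random walk $(X_n)_{n\in\NN}$ with weight $w$ is defined by
$$
\PP(X_{n+1}=j\mid\FF_n)=\one_{\{j\sim X_n\}}\frac{w(Z_j(n))}{\sum_{k\sim X_n}w(Z_k(n))},\qquad Z_i(n):=a_i+\sum_{m=0}^n\one_{\{X_m=i\}},
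$$
where $(\FF_n)$ is the natural filtration. Its occupation measure is $z(n):=Z(n)/s_n$, where $s_n:=n+1+\sum_i a_i$.
\end{definition}

The central question about the VRRW is whether reinforcement confines the walk to a small part of a large graph, and what that part looks like. For linear weights, the model of Pemantle \cite{P92}, the walk on $\ZZ$ ends up on five sites (Tarr\`es \cite{T04}). On general graphs, Volkov \cite{V01} and Bena\"{\i}m and Tarr\`es \cite{BT} found traps built around complete multipartite subgraphs. The almost sure behavior inside such traps was described by Limic and Volkov \cite{LV} and by Qin and Tarr\`es \cite{QT}. Weights $k^\alpha$ with $\alpha>1$ on complete graphs were treated by Bena\"{\i}m, Raimond and Schapira \cite{BRS}.

For $\alpha<1$ there are no traps, and the published theory mostly concerns $\ZZ$, where the walk with weight $k^\alpha$ is recurrent (Chen and Kozma \cite{CK} and Singh \cite{Si} for $\alpha<1/2$, Qin \cite{Q} for all $\alpha<1$). The walk may nevertheless \emph{condense}, that is, spend most of its time in a bounded region. Koo and Ju \cite{KJ} observed this numerically on regular trees, and noted that $\alpha=1/2$ is marginal for the recursion describing the profile. We locate the condensation transition rigorously in finite volume.

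Let $\Sigma:=\{z\in(0,1)^V:\sum_i z_i=1\}$. For $x\in(0,\infty)^V$, set
$$
N_i(x):=\sum_{j\sim i}x_j,\qquad P^x(i,j):=\one_{\{i\sim j\}}\frac{x_j}{N_i(x)},\qquad \pi_i(x):=\frac{x_iN_i(x)}{\sum_k x_kN_k(x)}.
$$
The Markov chain $P^x$ is reversible with respect to $\pi(x)$. For $z\in\Sigma$, write $z^\alpha=(z_i^\alpha)_{i\in V}$ and $H(z):=\sum_i z_i^\alpha N_i(z^\alpha)$. We call $z$ an \emph{equilibrium} if $\pi(z^\alpha)=z$, that is,
\begin{equation}\label{equil}
N_i(z^\alpha)=H(z)\,z_i^{1-\alpha},\qquad i\in V.
\end{equation}
Let $\gap(z):=1-\lambda_2$, where $\lambda_2$ is the second largest eigenvalue of $P^{z^\alpha}$. Throughout,
$$
\gamma:=2-\frac1\alpha,\qquad q:=1-\gamma=\frac{1-\alpha}{\alpha},\qquad p:=\frac1q .
$$

\begin{theorem}\label{thmgap}
Let $X$ be a VRRW on $G$ with a weight of exponent $\alpha\in(0,1)$. Almost surely, $z(n)$ converges to an equilibrium $z(\infty)\in\Sigma$, and
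\begin{equation}\label{gapineq}
\gap(z(\infty))\geq \gamma .
\end{equation}
\end{theorem}

The bound (\ref{gapineq}) does not involve $G$. When $\alpha>1/2$ it says that the walk turns the graph into a weighted expander, and on most graphs of interest this forces the limit to concentrate. At $\alpha=1$ it would read $\lambda_2\leq0$, which is the condition behind the multipartite structure in \cite{BT}.

\begin{definition}\label{defhyp}
A class $\GG$ of finite graphs is \emph{hereditarily hyperfinite} if for every $\varepsilon>0$ there exists $K$ with the following property: for each $G\in\GG$ and each set $U$ of vertices of $G$, one can delete at most $\varepsilon|U|$ edges from the subgraph induced by $U$ so that every remaining component has at most $K$ vertices.
\end{definition}

Graphs with a common subexponential bound on the volume of balls form such a class \cite{E}. This covers the tori of a given dimension and all finite subgraphs of $\ZZ^d$. So do the graphs of bounded degree that exclude a fixed minor \cite{BSS}, for instance trees and planar graphs. For $D\geq2$, let
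$$
\rho_D:=\frac{2\sqrt{D-1}}{D},\qquad \alpha_D:=\frac{1}{1+\rho_D}.
$$
Thus $\alpha_2=1/2$, $\alpha_3=0.514\ldots$ and $\alpha_4=0.535\ldots$ Here is our main result.

\begin{theorem}[Condensation]\label{thmcond}
Let $\GG$ be a class of finite connected graphs with degrees at most $D$, and let $1/2<\alpha<1$. Assume that
\begin{enumerate}[label=(\alph*)]
\item $\GG$ is hereditarily hyperfinite, or
\item $\alpha>\alpha_D$.
\end{enumerate}
Then there exist $c,C>0$, depending only on $\GG$ and $\alpha$, such that the following holds almost surely for every VRRW on a graph $G\in\GG$ with a weight of exponent $\alpha$. If $o$ is a vertex at which $z(\infty)$ is maximal, then
\begin{equation}\label{dblexp}
\exp\big(-Cp^{\dist(o,i)}\big)\leq z_i(\infty)\leq C\exp\big(-c\,p^{\dist(o,i)}\big),\qquad i\in V.
\end{equation}
\end{theorem}

Since $p>1$, for every $\varepsilon>0$ the walk spends a fraction at least $1-\varepsilon$ of its time in a single ball whose radius does not depend on $G$. There is no condition on the strength of the reinforcement: the constants are the same for all $\beta$ in $w(t)=1+\beta t^\alpha$. The next result shows that both thresholds are sharp.

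\begin{proposition}\label{propsharp}
Let $X$ be a VRRW with a weight of exponent $\alpha$ on a graph $G$ with degrees at most $D$.
\begin{enumerate}
\item If $\alpha\leq1/2$, then $z(\infty)$ is deterministic, and it is uniform when $G$ is regular. If $\alpha<1/2$, then $\max_i z_i(\infty)\leq D^{1/(1-2\alpha)}\min_i z_i(\infty)$.
\item Let $G$ be regular and let $\lambda_2(G)$ be the second largest eigenvalue of its simple random walk. The probability that $z(\infty)$ is uniform is positive if $\alpha(1+\lambda_2(G))<1$, and is zero if $\alpha(1+\lambda_2(G))>1$.
\item If $\alpha>1/2$, then $\max_i z_i(\infty)\geq(2D)^{-1/(2\alpha-1)}$ with positive probability.
\end{enumerate}
\end{proposition}

\begin{remark}
By Friedman's theorem \cite{F}, for $D\geq3$ and $\varepsilon>0$ there are arbitrarily large $D$-regular graphs with $\lambda_2(G)\leq\rho_D+\varepsilon$. Hence $\alpha_D$ cannot be lowered in Theorem \ref{thmcond} (b). On these graphs, for $1/2<\alpha<\alpha_D$ and $\varepsilon$ small, a uniform limit and a condensed limit both have positive probability.
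\end{remark}

On the torus we can say how the condensate appears. Its shape just above the critical point is universal.

\begin{theorem}[Critical behavior]\label{thmtorus}
Let $X$ be a VRRW on $(\ZZ/L\ZZ)^d$, $d\geq1$, $L\geq3$, with a weight of exponent $\alpha$.
\begin{enumerate}
\item There exists $c_d>0$ such that $z(\infty)$ is a.s. uniform if $\alpha\leq\frac12+c_dL^{-2}$. It is a.s. not uniform if $\alpha\geq\frac12+\frac{\pi^2}{d}L^{-2}$.
\item Let $\alpha>1/2$ and $h:=\sqrt{2d\gamma}$. For every $\varepsilon>0$ there exists $\eta=\eta(\varepsilon,d)>0$ such that, if $h\leq\eta$ and $hL\geq1/\eta$, then almost surely
\begin{equation}\label{gauss}
\sum_{i\in\ZZ^d\cap(-L/2,L/2]^d}\Big|z_{o+i}(\infty)-\frac{h^d}{(2\pi)^{d/2}}e^{-h^2|i|^2/2}\Big|\leq\varepsilon,
\end{equation}
where $o$ is any vertex at which $z(\infty)$ is maximal.
\end{enumerate}
\end{theorem}

\begin{remark}
(a) The radius of the condensate therefore diverges like $(\alpha-1/2)^{-1/2}$ in every dimension. The proof also gives $\max_i z_i(\infty)\sim(d\gamma/\pi)^{d/2}$ as $h\to0$ and $hL\to\infty$.

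(b) Our estimates are uniform in the graph, but the limit $n\to\infty$ is taken first. We do not prove that the walk on the infinite lattice $\ZZ^d$, $d\geq2$, condenses or is recurrent for all $1/2<\alpha<1$. That would require control of the walk while it is still discovering new vertices.
\end{remark}

\subsection{Organization of the paper}
Section \ref{secSA} compares the occupation measure with a gradient flow. Section \ref{secgap} is deterministic: it shows when a reversible chain with a spectral gap must have a large atom, and contains a weighted Alon--Boppana bound, Proposition \ref{propAB}. Theorem \ref{thmgap} is proved in Section \ref{secgeneral}, Theorem \ref{thmcond} and Proposition \ref{propsharp} in Section \ref{secbdd}, and Theorem \ref{thmtorus} in Section \ref{seccrit}.

\section{Connection with a gradient flow}\label{secSA}

We follow the approach of Pemantle \cite{P92} and Bena\"{\i}m \cite{B97}; see \cite{BRS} for its version with $\alpha>1$. In this section and in Section \ref{secgeneral}, constants may depend on $G$, $w$, $(a_i)$ and the compact set under consideration.

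Let $F(z):=\pi(z^\alpha)-z$, and let $(\Phi_t)_{t\geq0}$ be the flow of $\dot z=F(z)$. Since $F_i(z)\geq-z_i$, we have $\Phi_t(z)_i\geq e^{-t}z_i$, so the flow stays in $\Sigma$. For $\kappa>0$, let $\Sigma_\kappa:=\{z\in\Sigma:\min_i z_i\geq\kappa\}$. On the tangent space $\TT:=\{v\in\RR^V:\sum_i v_i=0\}$, define $\langle v,v'\rangle_z:=\sum_i v_iv'_i/z_i$.

\begin{lemma}\label{lemF}
For $z\in\Sigma$ and $v\in\TT$,
\begin{equation}\label{gradH}
dH(z)v=2\alpha H(z)\langle F(z),v\rangle_z .
\end{equation}
If $z$ is an equilibrium, then $dF(z)$ is self-adjoint on $(\TT,\langle\cdot,\cdot\rangle_z)$. Its eigenvalues are at least $-1$, and the largest one is $\alpha(\gamma-\gap(z))$.
\end{lemma}
\begin{proof}
We have $\partial_iH=2\alpha H\pi_i(z^\alpha)/z_i=2\alpha H(1+F_i/z_i)$, which gives (\ref{gradH}). Let $z$ be an equilibrium, let $P=P^{z^\alpha}$, and write $v_i=z_if_i$, so that $\sum_i z_if_i=0$. The derivative of $\log(z_i^\alpha N_i(z^\alpha))$ in the direction $v$ is $\alpha(f+Pf)_i$, and that of $H$ is zero. Thus $dF(z)$ acts on $f$ as $\alpha(I+P)-I$, and the claims follow from reversibility.
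\end{proof}

The field $F$ is singular on the boundary of $\Sigma$, but the walk avoids this boundary. The argument passes a lower bound from a vertex to its neighbors, as is done on $\ZZ$ in \cite{Sc,Q}.

\begin{lemma}\label{lempersist}
There exists $\kappa>0$ such that, almost surely, $z(n)\in\Sigma_\kappa$ for all large $n$.
\end{lemma}
\begin{proof}
Fix $i\sim j$ and define
$$
Y_n:=\sum_{m<n}\frac{\one_{\{X_{m+1}=j\}}}{w(Z_j(m))},\qquad A_n:=\sum_{m<n}\frac{\one_{\{X_m\sim j\}}}{\sum_{k\sim X_m}w(Z_k(m))}.
$$
Then $A$ is the compensator of $Y$, and the increments of $Y$ lie in $[0,b]$ with $b=1/\inf w$. Since $e^{-t}\leq1-t/2$ on $[0,1]$, the process $\exp((A_n-2Y_n)/(2b))$ is a supermartingale. So $\sup_n(A_n-2Y_n)<\infty$ a.s. By (\ref{weight}), $w(t)\asymp(1+t)^\alpha$, whence
$$
Y_n\leq C(1+Z_j(n))^{1-\alpha},\qquad A_n\geq c\,(Z_i(n)-a_i-1)\,s_n^{-\alpha}.
$$
After dividing by $s_n^{1-\alpha}$, we see that every limit point $z$ of $(z(n))$ satisfies $z_j^{1-\alpha}\geq c'z_i$ for all $i\sim j$. Some coordinate of $z$ is at least $1/|V|$, and $G$ is connected. The lemma follows.
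\end{proof}

The pair $(X_n,Z(n))$ is a Markov chain. For $x\in V$ and $z\in\Sigma$, let $\PP_{n,x,z}$ be its law when it starts at time $n$ from $(x,s_nz)$. Define
$$
F_l(z):=\pi\big((w(s_lz_i))_{i\in V}\big)-z.
$$
By (\ref{weight}) there is $w_0>0$ such that $w(t)=w_0t^\alpha(1+O(t^{-\delta}))$ and $w'(t)=w_0\alpha t^{\alpha-1}(1+O(t^{-\delta}))$. As $\pi$ is smooth and homogeneous of degree $0$,
\begin{equation}\label{FlF}
\|F_l-F\|_{C^1(\mathcal K)}=O(l^{-\delta})\qquad\text{for every compact }\mathcal K\subset\Sigma .
\end{equation}

\begin{lemma}\label{lemSA}
Let $\mathcal K\subset\Sigma$ be compact. There exists $C$ such that the following holds under $\PP_{n,x,z}$ for all large $n$, all $x\in V$ and all $z\in\mathcal K$. Let $T:=\inf\{l\geq n:z(l)\notin\mathcal K\}$, and define $R$ by
\begin{equation}\label{SA}
z(k)=z+\sum_{l=n}^{k-1}\frac{F_l(z(l))}{s_{l+1}}+R(k),\qquad k\geq n.
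\end{equation}
Then $\EE\sup_{n\leq k\leq T}|R(k)|^2\leq C/n$.
\end{lemma}
\begin{proof}
Let $P_l$ be the chain $P^x$ with $x_i=w(Z_i(l))$. Let $\Pi_l$ be the matrix all of whose rows equal its stationary law $\pi_l$, and set $Q_l:=(I-P_l+\Pi_l)^{-1}$ and $J_l:=P_lQ_l$. Then $Q_l-J_l=I-\Pi_l$. We have $z(l+1)-z(l)=(e_{X_{l+1}}-z(l))/s_{l+1}$, where $(e_i)$ is the canonical basis, and therefore
$$
R(k)=\sum_{l=n}^{k-1}\frac{e_{X_{l+1}}-\pi_l}{s_{l+1}}
=\sum_{l=n}^{k-1}\frac{Q_l(X_{l+1},\cdot)-J_l(X_l,\cdot)}{s_{l+1}}+\sum_{l=n}^{k-1}\frac{J_l(X_l,\cdot)-J_l(X_{l+1},\cdot)}{s_{l+1}}.
$$
The matrices $Q_l$ and $J_l$ are smooth functions of the weights, homogeneous of degree $0$. Before time $T$ they are thus bounded, and they change by $O(1/l)$ in one step. Up to time $T$, the first sum on the right is a martingale with increments $O(1/l)$, and Doob's inequality applies. The second sum is $O(1/n)$, by summation by parts.
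\end{proof}

\begin{lemma}\label{lemblock}
Let $\kappa>0$. There exists $C$ such that for all large $k$, with $n=2^k$, the following holds on $\{z(n)\in\Sigma_\kappa\}$. With conditional probability at least $1-C2^{-k/3}$ given $\FF_n$,
\begin{equation}\label{shadow}
\max_{n\leq l\leq2n}\big|z(l)-\Phi_{\log(s_l/s_n)}(z(n))\big|\leq C2^{-\delta k}.
\end{equation}
\end{lemma}
\begin{proof}
For $n\leq l\leq 2n$ we have $z_i(l)\geq z_i(n)s_n/s_l\geq z_i(n)/2$, and the same bound holds for the flow. Both therefore stay in the compact convex set $\Sigma_{\kappa/2}$. By Lemma \ref{lemSA} and Chebyshev's inequality, $\max_{n\leq l\leq2n}|R(l)|\leq n^{-1/3}$ with the stated probability. Since $\log(s_{l+1}/s_l)=1/s_{l+1}+O(l^{-2})$, the estimate follows from (\ref{FlF}), (\ref{SA}) and Gronwall's lemma.
\end{proof}

\section{Reversible chains with a spectral gap}\label{secgap}

In this section $G$ has degrees at most $D$, where $D\geq2$. We consider a transition matrix $P$ with $P(i,j)>0$ if and only if $i\sim j$, reversible with respect to a probability measure $\mu$. Let $c_{ij}:=\mu_iP(i,j)=c_{ji}$, and note that $c_{ij}\leq\min(\mu_i,\mu_j)$. For $\gamma\in(0,1)$, the spectral gap is at least $\gamma$ if and only if
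\begin{equation}\label{poincare}
\gamma\Var_\mu(f)\leq\sum_{\{i,j\}\in E}c_{ij}(f_i-f_j)^2,\qquad f\in\RR^V.
\end{equation}

The proof of the first lemma passes from hyperfiniteness to its weighted version by grouping vertices according to their mass. This step is known; see \cite{RWZ,ET}.

\begin{lemma}\label{lemhyp}
If $G$ belongs to a hereditarily hyperfinite class $\GG$ and (\ref{poincare}) holds, then $\max_i\mu_i\geq c(\GG,D,\gamma)>0$.
\end{lemma}
\begin{proof}
Let $\ell:=8D/\gamma$ and $\varepsilon:=\gamma e^{-\ell}/8$, and take $K$ from Definition \ref{defhyp}. For $\theta$ uniform on $[0,\ell)$, consider the bands
$$
U_k:=\{i:\ \theta+k\ell\leq\log\mu_i<\theta+(k+1)\ell\},\qquad k\in\ZZ.
$$
An edge $\{i,j\}$ with $\mu_i=e^{-t}\mu_j$, $t\geq0$, joins two different bands with probability at most $t/\ell$, and $c_{ij}t\leq\mu_jte^{-t}\leq\mu_j$. We can thus fix $\theta$ so that the edges between bands have total conductance at most $D/\ell=\gamma/8$. In each band, delete at most $\varepsilon|U_k|$ edges as in Definition \ref{defhyp}. Their total conductance is at most $\varepsilon e^\ell\mu(U_k)$.

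We obtain a partition of $V$ into sets $S$ of size at most $K$, such that the edges between different sets have total conductance at most $\gamma/4$. Summing (\ref{poincare}) over the functions $\one_S$ gives $1-\sum_S\mu(S)^2\leq1/2$. Hence some $S$ has mass at least $1/2$, and $\max_i\mu_i\geq1/(2K)$.
\end{proof}

For general graphs we need a bound of Alon--Boppana type \cite{N} that is uniform over all conductances. As in Hoory's proof for irregular graphs \cite{Ho}, it comes from averaging over directed edges and convexity. For $B\subset V$, let $\varrho(B)$ be the largest eigenvalue of the submatrix $P_B:=(P(i,j))_{i,j\in B}$, and let $B(i,r)$ be the closed ball of radius $r$ around $i$.

\begin{proposition}\label{propAB}
For every integer $r\geq1$,
\begin{equation}\label{AB}
\max_{i\in V}\varrho(B(i,r))\geq\rho_DD^{-1/r}.
\end{equation}
Consequently, if (\ref{poincare}) holds, then $\max_i\mu_i\geq D^{-r-1}\big(\rho_DD^{-1/r}-(1-\gamma)\big)$.
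\end{proposition}
\begin{proof}
Let $\lambda\in(0,1]$ be strictly larger than the left-hand side of (\ref{AB}); if there is no such $\lambda$, then (\ref{AB}) is trivial. For $0\leq k\leq r$, let $\mathcal S_k(i)$ be the set of functions $\psi:V\to(0,\infty)$ such that $P\psi\leq\lambda\psi$ on $B(i,k)$. This set is not empty: with $B=B(i,r)$, take $\psi=(\lambda-P_B)^{-1}\one$ on $B$ and $\psi=1$ elsewhere. For $j\sim i$, define
$$
u_k(i,j):=\inf_{\psi\in\mathcal S_k(i)}\frac{\psi_i}{\psi_j}.
$$
The inequality $P\psi\leq\lambda\psi$, used at $i$ and at $j$ respectively, gives
\begin{equation}\label{ubounds}
\frac{P(i,j)}{\lambda}\leq u_0(i,j)\leq u_1(i,j)\leq\dots\leq u_r(i,j)\leq\frac{\lambda}{P(j,i)}.
\end{equation}

Let $k<r$ and $\psi\in\mathcal S_{k+1}(i)$. For each $m\sim i$ we have $\psi\in\mathcal S_k(m)$, so that $\psi_m/\psi_i\geq u_k(m,i)$. Insert this in $\lambda\geq\sum_{m\sim i}P(i,m)\psi_m/\psi_i$, either for all $m$ or for all $m\neq j$, and optimize over $\psi$. This yields
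$$
\lambda\geq\sum_{m\sim i}P(i,m)u_k(m,i),\qquad
\lambda\geq\frac{P(i,j)}{u_{k+1}(i,j)}+\sum_{m\sim i,\,m\neq j}P(i,m)u_k(m,i)\quad(j\sim i).
$$
Average these inequalities, giving weight $1-\deg(i)/D$ to the first and $1/D$ to each of the others:
$$
\lambda\geq\sum_{j\sim i}P(i,j)\Big(\frac{1}{D\,u_{k+1}(i,j)}+\frac{D-1}{D}u_k(j,i)\Big).
$$
Multiply by $\mu_i$ and sum over $i$. The conductances form a symmetric probability measure on directed edges $(i,j)$, so
$$
\lambda\geq\sum_{(i,j)}c_{ij}\Big(\frac{1}{D\,u_{k+1}(i,j)}+\frac{D-1}{D}u_k(i,j)\Big)\geq\rho_D\sum_{(i,j)}c_{ij}\sqrt{\frac{u_k(i,j)}{u_{k+1}(i,j)}}.
$$
Put $\ell_k:=\sum_{(i,j)}c_{ij}\log u_k(i,j)$. Jensen's inequality gives $2\log(\rho_D/\lambda)\leq\ell_{k+1}-\ell_k$. Summing over $k$ and using (\ref{ubounds}), we get
$$
2r\log\frac{\rho_D}{\lambda}\leq\ell_r-\ell_0\leq2\sum_i\mu_i\sum_{j\sim i}P(i,j)\log\frac1{P(i,j)}\leq2\log D.
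$$
This proves (\ref{AB}).

Now let $B$ be a ball attaining the maximum in (\ref{AB}). Let $f$ be the top eigenvector of $P_B$, extended by zero and normalized in $L^2(\mu)$. Under (\ref{poincare}),
$$
\varrho(B)=\mu(fPf)\leq\mu(f)^2+(1-\gamma)\Var_\mu(f)\leq\mu(B)+1-\gamma.
$$
Since $|B|\leq D^{r+1}$, the last assertion follows.
\end{proof}

Once there is a large atom, the usual concentration argument applies.

\begin{lemma}\label{lemconc}
Assume (\ref{poincare}). For $o\in V$ and $r\geq1$, the mass $t_r:=\mu\{i:\dist(o,i)\geq r\}$ satisfies $t_r\leq(1-\gamma\mu_o)^{r-1}$.
\end{lemma}
\begin{proof}
Take $f=\one_{\{\dist(o,\cdot)\geq r\}}$ in (\ref{poincare}). The left-hand side is at least $\gamma\mu_ot_r$. Every edge contributing to the right-hand side has an endpoint at distance exactly $r$ from $o$, so this side is at most $t_r-t_{r+1}$.
\end{proof}

\section{Proofs of the main results}

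\subsection{VRRW on general finite graphs}\label{secgeneral}
Equilibria need not be isolated. Convergence is obtained from the {\L}ojasiewicz inequality, as in the work of Tadi\'c \cite{Ta} and Bena\"{\i}m \cite{B16} on stochastic gradients.

\begin{proposition}\label{propconv}
Almost surely, $z(n)$ converges to an equilibrium in $\Sigma$.
\end{proposition}
\begin{proof}
By Lemmas \ref{lempersist} and \ref{lemblock} and the Borel--Cantelli lemma, a.s. $z(2^k)\in\Sigma_\kappa$ and (\ref{shadow}) holds for all large $k$. Write $H_k:=H(z(2^k))$, $g_k:=|F(z(2^k))|$ and $\varepsilon_k:=2^{-\delta k}$. By Gronwall's lemma, $|F(\Phi_t(z))|\asymp|F(z)|$ uniformly for $z\in\Sigma_\kappa$ and $0\leq t\leq1$. Also $\log(s_{2n}/s_n)\to\log2$. Thus (\ref{gradH}) and (\ref{shadow}) give, for large $k$,
\begin{equation}\label{blockH}
H_{k+1}\geq H_k+cg_k^2-C\varepsilon_k,\qquad\max_{2^k\leq l\leq2^{k+1}}|z(l)-z(2^k)|\leq C(g_k+\varepsilon_k).
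\end{equation}
As $H$ is bounded, $H_k$ has a limit $H_\infty$. If $C'$ is large enough, $b_k:=H_\infty-H_k+C'\varepsilon_k$ satisfies $b_k-b_{k+1}\geq c(g_k^2+\varepsilon_k)$. In particular $b_k$ decreases strictly to $0$.

The function $H$ is real analytic on $\Sigma$. The {\L}ojasiewicz inequality \cite{L} states that near any $z^*\in\Sigma$ one has $|H-H(z^*)|^\theta\leq C|\nabla H|$ for some $C$ and $\theta\in[1/2,1)$, the gradient being taken along $\Sigma$. Cover the compact set $\Sigma_\kappa\cap\{H=H_\infty\}$ by finitely many such neighborhoods and use (\ref{gradH}). We find $\theta\in[1/2,1)$ such that $b_k^\theta\leq C(g_k+\sqrt{\varepsilon_k})$ for large $k$. By concavity,
$$
b_k^{1-\theta}-b_{k+1}^{1-\theta}\geq(1-\theta)\,b_k^{-\theta}(b_k-b_{k+1})\geq c\,g_k .
$$
Hence $\sum_kg_k<\infty$. By (\ref{blockH}), $z(n)$ converges, and $F$ vanishes at the limit.
\end{proof}

Non-convergence to a linearly unstable equilibrium goes back to Pemantle \cite{P90}; see \cite{B16,RT} for degenerate situations. Such theorems require a lower bound on the noise, and we have to exclude a possibly uncountable set of equilibria on an arbitrary graph. We give a direct proof, which compares the walk with a perturbed one whose likelihood ratio is controlled. Tarr\`es \cite{T04} used a perturbation of this kind on $\ZZ$, together with a monotone coupling. Here the two walks are independent.

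\begin{proposition}\label{propunstable}
Let $z^*$ be an equilibrium with $\gap(z^*)<\gamma$. Then $z^*$ has a neighborhood $U_0$ such that, almost surely, $z(n)\notin U_0$ for infinitely many $n$.
\end{proposition}
\begin{proof}
In this proof $|\cdot|$ is the norm of $\langle\cdot,\cdot\rangle_{z^*}$. By Lemma \ref{lemF}, the largest eigenvalue $\lambda$ of $M:=dF(z^*)$ is positive. Let $\Gamma$ be the orthogonal projection onto its eigenspace, and let $v$ be a unit vector of that eigenspace. Choose $\eta\in(0,\lambda/4]$ such that all other eigenvalues are at most $\lambda-4\eta$. By (\ref{FlF}), there is a closed ball $U\subset\Sigma$ centered at $z^*$ on which $\|dF_l-M\|\leq\eta/2$ for all large $l$. Let $U_0$ be the concentric ball of half the radius.

By Lemma \ref{lemSA}, there is $K_0$ such that, for large $n$ and any starting state with $z\in U$,
\begin{equation}\label{K0}
\PP_{n,x,z}\big(|R|\leq K_0/\sqrt n\ \text{ up to the exit time of }U\big)\geq3/4 .
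\end{equation}
Set $K:=2K_0(\|M\|+\eta)/\eta$.

Suppose that the conclusion fails. By L\'evy's zero--one law, for every $\varepsilon>0$ and all large $n$ there is a state $(x,z)$ such that
$$
\PP_{n,x,z}(z(l)\in U_0\text{ for all }l\geq n)\geq1-\varepsilon.
$$
Let $z':=z+Kv/\sqrt n$.

\emph{Step 1: the walk started from $z'$ stays in $U$ with high probability.} Regard $\PP_{n,x,z}$ and $\PP_{n,x,z'}$ as two laws for the path $(X_l)_{l\geq n}$. Along any given path, the two vectors of local times differ by the constant vector $s_nKv/\sqrt n$. Let $T$ be the exit time from $U_0$ of the occupation measure computed from $z$. For $n\leq l<T$ all local times are of order $l$, so the ratio of the two transition probabilities differs from $1$ by at most $CK\sqrt n/l$. The likelihood ratio stopped at $T$ is therefore a $\PP_{n,x,z}$-martingale with second moment at most
$$
\prod_{l\geq n}\Big(1+\frac{C^2K^2n}{l^2}\Big)\leq e^{2C^2K^2}.
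$$
By the Cauchy--Schwarz inequality, $\PP_{n,x,z'}(T<\infty)\leq e^{C^2K^2}\sqrt\varepsilon$. On $\{T=\infty\}$, the occupation measure computed from $z'$ stays within $K/\sqrt n$ of $U_0$, hence in $U$ if $n$ is large.

\emph{Step 2: the two walks cannot both stay in $U$.} Run independent walks from $(x,z)$ and $(x,z')$, and mark the quantities of the second one with a prime. Take $\varepsilon$ small and then $n$ large. By Step 1 and (\ref{K0}), with positive probability both occupation measures stay in $U$ forever and $\sup|R|,\sup|R'|\leq K_0/\sqrt n$. Work on this event, and set
$$
y_l:=z'(l)-z(l)-R'(l)+R(l).
$$
This sequence is bounded, $y_n=Kv/\sqrt n$, and by (\ref{SA}),
$$
y_{l+1}=y_l+\frac{My_l+\xi_l}{s_{l+1}},\qquad|\xi_l|\leq\frac\eta2|y_l|+\frac{\eta K}{\sqrt n}.
$$
We claim that $|\Gamma y_l|\geq\max(|y_l-\Gamma y_l|,K/\sqrt n)$ for all $l\geq n$. This is true for $l=n$. If it is true for $l$, then $|\xi_l|\leq2\eta|\Gamma y_l|$. The eigenvalues of $I+M/s_{l+1}$ are nonnegative, so
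$$
|\Gamma y_{l+1}|\geq\Big(1+\frac{\lambda-2\eta}{s_{l+1}}\Big)|\Gamma y_l|
\geq\Big(1+\frac{\lambda-4\eta}{s_{l+1}}\Big)|y_l-\Gamma y_l|+\frac{|\xi_l|}{s_{l+1}}\geq|y_{l+1}-\Gamma y_{l+1}|.
$$
This proves the claim. Since $\lambda>2\eta$ and $\sum_l1/s_l=\infty$, the first inequality also gives $|\Gamma y_l|\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgap}]
Countably many of the neighborhoods in Proposition \ref{propunstable} have interiors that cover all equilibria with $\gap<\gamma$. Almost surely, the limit given by Proposition \ref{propconv} lies in none of these interiors.
\end{proof}

We will also use the following standard attraction property; compare \cite{B97}.

\begin{lemma}\label{lemattract}
Let $U$ be a relatively open set with compact closure in $\Sigma$, and let $z^*\in U$ be an equilibrium with $H(z^*)>\max_{\partial U}H$. Then $\PP(z(\infty)\in\overline U)>0$.
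\end{lemma}
\begin{proof}
By the ergodic theorem for $P^{(z^*)^\alpha}$, there is an infinite nearest-neighbor path from $X_0$ along which $z(n)\to z^*$. Each of its initial segments has positive probability for the VRRW. Condition on the segment of length $2^{k_0}$, with $k_0$ large. By Lemma \ref{lemblock}, with conditional probability at least $1/2$, (\ref{shadow}) holds for every $k\geq k_0$ such that $z(2^k)\in U$. On this event, since $H$ increases along the flow,
$$
H(z(l))\geq H(z(2^{k_0}))-C\sum_{k\geq k_0}2^{-\delta k}
$$
from time $2^{k_0}$ up to and including the first subsequent exit time from $U$. At such an exit time $l$ we would have $H(z(l))\leq\max_{\partial U}H+O(1/l)$. For large $k_0$ this is impossible.
\end{proof}

\subsection{VRRW on graphs of bounded degree}\label{secbdd}

\begin{proof}[Proof of Theorem \ref{thmcond}]
By Theorem \ref{thmgap}, it is enough to prove (\ref{dblexp}) for an arbitrary equilibrium $z$ with $\gap(z)\geq\gamma$. In this proof constants depend only on $\GG$ and $\alpha$. The results of Section \ref{secgap} apply to $\mu=z$ and $P=P^{z^\alpha}$, and we first claim that
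\begin{equation}\label{atom}
z_o\geq c_0>0.
\end{equation}
In case (a), this is Lemma \ref{lemhyp}. In case (b), the condition $\alpha>\alpha_D$ means $1-\gamma<\rho_D$, and we apply Proposition \ref{propAB} with $r$ large.

By (\ref{equil}) at $o$,
\begin{equation}\label{Hupper}
H(z)\leq Dz_o^{2\alpha-1}\leq D.
\end{equation}
Using (\ref{equil}) again, $z_i\geq c_1z_j^p$ whenever $i\sim j$, with $c_1:=D^{-1/(1-\alpha)}$. For $\kappa_1:=c_1^{1/(p-1)}\leq1$, this reads $\kappa_1z_i\geq(\kappa_1z_j)^p$. Iterating along a geodesic from $o$, we get $z_i\geq(\kappa_1c_0)^{p^{\dist(o,i)}}$. This is the lower bound in (\ref{dblexp}).

In particular, $H(z)\geq(z_oz_j)^\alpha\geq c_2>0$, where $j$ is a neighbor of $o$. Let $m_r:=\max\{z_i:\dist(o,i)\geq r\}$, with $\max\emptyset=0$. By (\ref{equil}),
$$
m_{r+1}\leq C_1m_r^p,\qquad C_1:=(D/c_2)^{1/(1-\alpha)},
$$
that is, $\kappa_2m_{r+1}\leq(\kappa_2m_r)^p$ with $\kappa_2:=C_1^{1/(p-1)}$. By Lemma \ref{lemconc} and (\ref{atom}), there is a constant $r_0$ with $\kappa_2m_{r_0}\leq1/e$. Hence $\kappa_2m_r\leq\exp(-p^{r-r_0})$ for $r\geq r_0$. Together with $m_r\leq1$, this gives the upper bound.
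\end{proof}

\begin{proof}[Proof of Proposition \ref{propsharp}]
(i) Let $z$ be an equilibrium and $u=z^\alpha$, so that $N(u)=H(z)u^q$. If $\alpha=1/2$, then $u$ is a positive eigenvector of the adjacency matrix, and $z$ is unique by the Perron--Frobenius theorem. If $\alpha<1/2$, then $q>1$, and after multiplying $u$ by a constant we have $N(u)=u^q$. Evaluating this at the extrema of $u$ gives $1\leq u^{q-1}\leq D$. As $\alpha(q-1)=1-2\alpha$, this is the stated bound. If $u'$ is another positive solution and $t:=\max_iu_i/u'_i$, then the equations at a maximizing vertex give $t^q\leq t$. Thus $t\leq1$, and $u=u'$ by symmetry. Finally, on a regular graph the uniform measure is an equilibrium.

(ii) Let $z^*$ be the uniform measure. By Lemma \ref{lemF}, the largest eigenvalue of $dF(z^*)$ is $\alpha(1+\lambda_2(G))-1$. If it is positive, apply Theorem \ref{thmgap}. If it is negative, then $z^*$ is an isolated equilibrium, and (\ref{gradH}) shows that the Hessian of $H$ at $z^*$ is negative definite on $\TT$. Apply Lemma \ref{lemattract} to a small ball around $z^*$.

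(iii) Extend $H$ continuously to $\overline\Sigma$ and let $H^*$ be its maximum. The uniform measure on the two ends of an edge gives $H^*\geq2\cdot4^{-\alpha}>1/2$. If $z\in\overline\Sigma\setminus\Sigma$, there are $i\sim j$ with $z_i>0=z_j$, and for small $t>0$,
$$
H((1-t)z+te_j)\geq(1-t)^{2\alpha}H(z)+2\big(t(1-t)z_i\big)^\alpha>H(z).
$$
So all maximizers belong to $\Sigma$, and they are equilibria by (\ref{gradH}). For small $\eta>0$, Lemma \ref{lemattract} applies to $U=\{H>H^*-\eta\}$. It shows that $H(z(\infty))\geq1/2$ with positive probability. We conclude by (\ref{Hupper}), which holds for every equilibrium.
\end{proof}

\subsection{On the critical behavior}\label{seccrit}
In this section constants depend only on $d$, and we assume $0<\gamma\leq1/(2d)$, so that $h=\sqrt{2d\gamma}\leq1$. Let $z$ be an equilibrium on the torus, maximal at $o$. Define a periodic function on $h\ZZ^d$ by
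$$
v(hi):=\big(2d/H(z)\big)^{1/\gamma}z_{o+i}^\alpha,\qquad i\in\ZZ^d.
$$
With $\Delta_hv(\xi):=h^{-2}\sum_{|e|=1}(v(\xi+he)-v(\xi))$, where $e$ runs over the unit vectors of $\ZZ^d$, equation (\ref{equil}) becomes
\begin{equation}\label{discretePDE}
\Delta_hv=f_\gamma(v),\qquad f_\gamma(t):=\frac{t^{1-\gamma}-t}{\gamma}.
\end{equation}
The function $f_\gamma$ is concave and at most $1$. As $\gamma\to0$, it converges to $-t\log t$ uniformly on bounded subsets of $[0,\infty)$.

Let $S_t:=e^{t\Delta_h}$ be the semigroup of the rescaled continuous-time simple random walk. We use two standard estimates, which hold uniformly in $h\leq1$ (see \cite{LL}):
\begin{equation}\label{heat}
|S_tg(\xi+he)-S_tg(\xi)|\leq\frac{Ch}{\sqrt t}\|g\|_\infty\quad(t>0),\qquad S_1(0,\xi)\geq ch^d\quad(|\xi|\leq1).
\end{equation}

\begin{lemma}\label{lemapriori}
There exist $\gamma_d,C>0$ such that, for $\gamma\leq\gamma_d$ and every $L$, the function $v$ is $C$-Lipschitz, $\min v\leq1\leq v(0)\leq C$, and
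\begin{equation}\label{semigroup}
S_1v\leq\big(1+e^{-1}(v^\gamma-1)\big)^{1/\gamma}.
\end{equation}
\end{lemma}
\begin{proof}
Let $m:=v(0)=\max v$. Evaluating (\ref{discretePDE}) at the extrema gives $\min v\leq1\leq m$. By Jensen's inequality, $\partial_tS_tv=S_tf_\gamma(v)\leq f_\gamma(S_tv)$. Equivalently, $\partial_t(S_tv)^\gamma\leq1-(S_tv)^\gamma$, which gives (\ref{semigroup}).

Put $\Lambda:=(1-m^{-\gamma})/\gamma\geq0$ and $\lambda:=\Lambda+1$. On $[0,m]$ we have $-\Lambda t\leq f_\gamma(t)\leq1$, so $|\Delta_hv|\leq\lambda m$. The identity
$$
v=\int_0^\infty e^{-\lambda t}S_t(\lambda v-\Delta_hv)\,dt
$$
and (\ref{heat}) show that $v$ is $Cm\sqrt\lambda$-Lipschitz. Thus $v\geq m/2$ on a ball of radius $c/\sqrt\lambda\leq1$ around $0$, and this ball contains at least $c(h\sqrt\lambda)^{-d}$ points of $h\ZZ^d$. By (\ref{heat}) and (\ref{semigroup}),
$$
cm(\Lambda+1)^{-d/2}\leq S_1v(0)\leq m\big(1-(1-e^{-1})\gamma\Lambda\big)^{1/\gamma}\leq me^{-\Lambda/2}.
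$$
Hence $\Lambda\leq C$. If $\gamma$ is so small that $\gamma\Lambda\leq1/2$, then $m=(1-\gamma\Lambda)^{-1/\gamma}\leq e^{2\Lambda}$, and the Lipschitz bound follows.
\end{proof}

The limit of (\ref{discretePDE}) is the stationary logarithmic Schr\"odinger equation. Its positive decaying solutions are known to be Gaussian (see \cite{dAMS} for $d\geq3$), and the convergence of continuum ground states to this Gaussian is studied in \cite{CCFP} and the references given there. Our solutions are not known to be ground states, or even to decay. Instead they satisfy the limit of (\ref{gapineq}), which turns out to force equality in the Cram\'er--Rao inequality.

\begin{lemma}\label{lemrigid}
Let $v:\RR^d\to(0,\infty)$ be a smooth bounded solution of $\Delta v=-v\log v$, maximal at $0$. Let $I\in(0,\infty]$ satisfy $I\geq\int v^2$, and assume that
\begin{equation}\label{limitP}
\int\varphi^2v^2-\frac1I\Big(\int\varphi v^2\Big)^2\leq\int|\nabla\varphi|^2v^2,\qquad\varphi\in C_c^\infty(\RR^d).
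\end{equation}
Then $I<\infty$ and $v(\xi)^2/I=(2\pi)^{-d/2}e^{-|\xi|^2/2}$.
\end{lemma}
\begin{proof}
Let $\chi=\chi_R$ be smooth, compactly supported and $[0,1]$-valued, equal to $1$ on the ball of radius $R$, with $|\nabla\chi|\leq1/R$. Since $v$ is bounded, mollification and cutoff extend (\ref{limitP}) to $\varphi=e^{-\varepsilon|\xi|}$, $0<\varepsilon<1$. For this function,
$$
(1-\varepsilon^2)\int\varphi^2v^2\leq\frac1I\Big(\int\varphi v^2\Big)^2.
$$
So $I<\infty$, and letting $\varepsilon\to0$ gives $I\leq\int v^2$. Thus $\nu:=I^{-1}v^2d\xi$ is a probability measure. Using $\chi$ again, we get $\Var_\nu(\varphi)\leq\int|\nabla\varphi|^2d\nu$ for all bounded Lipschitz $\varphi$. By truncation, each coordinate $\xi_k$ has a mean $\bar\xi_k$ and
\begin{equation}\label{var}
\int(\xi_k-\bar\xi_k)^2d\nu\leq1.
\end{equation}

Fix $k$ and let $g:=-\partial_kv/v$. Testing the equation against $\chi^2v$ gives
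$$
\int|\nabla(\chi v)|^2=\int\chi^2v^2\log v+\int|\nabla\chi|^2v^2,
$$
and the right-hand side is bounded above as $R\to\infty$. So $J:=\int g^2d\nu<\infty$. Differentiating the equation, we find $\Delta\partial_kv=-(1+\log v)\partial_kv$, that is, $\operatorname{div}(v^2\nabla g)=-v^2g$. Testing this against $\chi^2g$ gives $\int|\nabla(\chi g)|^2d\nu=\int(\chi^2+|\nabla\chi|^2)g^2d\nu$. Therefore $\int|\nabla g|^2d\nu\leq J$.

If $\varphi$ is smooth and $\varphi,\nabla\varphi\in L^2(\nu)$, integration by parts with the cutoff $\chi$ yields
$$
\int\partial_k\varphi\,d\nu=2\int\varphi g\,d\nu .
$$
The choice $\varphi=g$ gives $2J\leq\sqrt J$, so $J\leq1/4$. The choice $\varphi=\xi_k-\bar\xi_k$ gives $\int(\xi_k-\bar\xi_k)g\,d\nu=1/2$. With (\ref{var}), we conclude that
$$
\int\Big(g-\frac{\xi_k-\bar\xi_k}{2}\Big)^2d\nu\leq\frac14-\frac12+\frac14=0.
$$
Hence $\nabla\log v=-(\xi-\bar\xi)/2$, and $\bar\xi=0$ because $v$ is maximal at $0$.
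\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtorus}]
(i) The spectral gap of the simple random walk on the torus is $(1-\cos(2\pi/L))/d\leq2\pi^2/(dL^2)$, and $\gamma>2\alpha-1$ when $\alpha>1/2$. So the second assertion follows from Theorem \ref{thmgap}.

For the first assertion, by Proposition \ref{propsharp} (i) we may assume $0<\alpha-1/2\leq c_dL^{-2}$. Then $\gamma\leq4c_dL^{-2}$ and $(hL)^2\leq8dc_d$. Let $z$ be any equilibrium. If $c_d$ is small, then $hL\leq1$, and Lemma \ref{lemapriori} shows that $1/2\leq v\leq3/2$. On this interval $|f_\gamma'|\leq3$. The smallest nonzero eigenvalue of $-\Delta_h$ on the torus is $2h^{-2}(1-\cos(2\pi/L))\geq16/(hL)^2\geq16$. Let $\bar v$ be the average of $v$. Summing over one period,
$$
16\sum(v-\bar v)^2\leq-\sum(v-\bar v)\Delta_hv=-\sum(v-\bar v)\big(f_\gamma(v)-f_\gamma(\bar v)\big)\leq3\sum(v-\bar v)^2.
$$
Thus $v$ is constant, and $z$ is uniform.

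(ii) Consider a sequence of parameters with $h_m\to0$ and $h_mL_m\to\infty$, and equilibria $z^{(m)}$ with $\gap(z^{(m)})\geq\gamma_m$. By Theorem \ref{thmgap}, it suffices to show that for every such sequence the sum in (\ref{gauss}), computed for $z^{(m)}$, tends to $0$ along a subsequence.

By Lemma \ref{lemapriori} and the Arzel\`a--Ascoli theorem, we may assume that the associated functions $v_m$ converge locally uniformly to a bounded Lipschitz function $v\geq0$ on $\RR^d$. It is maximal at $0$, with $v(0)\geq1$. By (\ref{discretePDE}), $\Delta v=-v\log v$ in the sense of distributions. By the central limit theorem, (\ref{semigroup}) passes to the limit and gives $e^\Delta v\leq v^{1/e}$. So $v>0$ everywhere, and $v$ is smooth by elliptic regularity.

Let $I_m:=h_m^d\sum v_m^{1/\alpha_m}$, the sum being over one period. We may assume that $I_m\to I\in[0,\infty]$. Since $1/\alpha_m\to2$ and $h_mL_m\to\infty$, we have $I\geq\int v^2>0$. Dropping the index $m$ from $z$, $h$ and $\alpha$, the masses and conductances of the chain $P^{z^\alpha}$ are
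$$
z_{o+i}=\frac{h^dv_m(hi)^{1/\alpha}}{I_m},\qquad c_{o+i,o+j}=\frac{h^dv_m(hi)v_m(hj)}{2dI_m}\quad(i\sim j).
$$
Let $\varphi\in C_c^\infty(\RR^d)$. For large $m$, the function $i\mapsto\varphi(hi)$ can be viewed as a function on the torus. Since $h^2=2d\gamma_m$, inequality (\ref{poincare}) multiplied by $I_m/\gamma_m$ reads
$$
h^d\sum\varphi^2v_m^{1/\alpha}-\frac1{I_m}\Big(h^d\sum\varphi\,v_m^{1/\alpha}\Big)^2\leq h^d\sum_{\{i,j\}:\,i\sim j}v_m(hi)v_m(hj)\Big(\frac{\varphi(hi)-\varphi(hj)}{h}\Big)^2.
$$
These are Riemann sums, and (\ref{limitP}) follows as $m\to\infty$. By Lemma \ref{lemrigid}, for every $R$,
$$
\max_{|hi|\leq R}\Big|h^{-d}z_{o+i}-(2\pi)^{-d/2}e^{-h^2|i|^2/2}\Big|\longrightarrow0 .
$$
The terms with $|hi|\leq R$ in (\ref{gauss}) therefore have a sum tending to $0$. As $z$ is a probability measure, the upper limit of the remaining sum is at most twice the standard Gaussian mass of $\{|\xi|>R\}$. Letting $R\to\infty$ completes the proof.
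\end{proof}

\begin{thebibliography}{99}

\bibitem{B97} M. Bena\"{\i}m. Vertex-reinforced random walks and a conjecture of Pemantle. \emph{Ann. Probab.}, 25(1):361--392, 1997.

\bibitem{B16} M. Bena\"{\i}m. On strict convergence of stochastic gradients. arXiv:1610.03278.

\bibitem{BRS} M. Bena\"{\i}m, O. Raimond and B. Schapira. Strongly vertex-reinforced-random-walk on a complete graph. arXiv:1208.6375.

\bibitem{BT} M. Bena\"{\i}m and P. Tarr\`es. Dynamics of vertex-reinforced random walks. \emph{Ann. Probab.}, 39(6):2178--2223, 2011.

\bibitem{BSS} I. Benjamini, O. Schramm and A. Shapira. Every minor-closed property of sparse graphs is testable. arXiv:0801.2797.

\bibitem{CCFP} R. Carles, Q. Chauleur, G. Ferriere and D. Pelinovsky. On the ground state of the nonlinear Schr\"odinger equation: asymptotic behavior at the endpoint powers. arXiv:2512.10690.

\bibitem{CK} J. Chen and G. Kozma. Vertex-reinforced random walk on $\ZZ$ with sub-square-root weights is recurrent. arXiv:1401.1036.

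\bibitem{dAMS} P. d'Avenia, E. Montefusco and M. Squassina. On the logarithmic Schr\"odinger equation. arXiv:1304.6878.

\bibitem{E} G. Elek. Parameter testing with bounded degree graphs of subexponential growth. arXiv:0711.2800.

\bibitem{ET} G. Elek and \'A. Tim\'ar. Strong almost finiteness. arXiv:2308.14554.

\bibitem{F} J. Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.}, 195(910), 2008.

\bibitem{Ho} S. Hoory. A lower bound on the spectral radius of the universal cover of a graph. \emph{J. Combin. Theory Ser. B}, 93(1):33--43, 2005.

\bibitem{KJ} B. A. Koo and E. Ju. Occupation-condensation transition of a sublinearly vertex-reinforced random walk on regular trees. arXiv:2607.16971.

\bibitem{LL} G. F. Lawler and V. Limic. \emph{Random walk: a modern introduction}. Cambridge University Press, 2010.

\bibitem{LV} V. Limic and S. Volkov. VRRW on complete-like graphs: almost sure behavior. \emph{Ann. Appl. Probab.}, 20(6):2346--2388, 2010.

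\bibitem{L} S. {\L}ojasiewicz. Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels. In \emph{Les \'equations aux d\'eriv\'ees partielles}, pages 87--89. CNRS, Paris, 1963.

\bibitem{N} A. Nilli. On the second eigenvalue of a graph. \emph{Discrete Math.}, 91(2):207--210, 1991.

\bibitem{P90} R. Pemantle. Nonconvergence to unstable points in urn models and stochastic approximations. \emph{Ann. Probab.}, 18(2):698--712, 1990.

\bibitem{P92} R. Pemantle. Vertex-reinforced random walk. \emph{Probab. Theory Related Fields}, 92(1):117--136, 1992.

\bibitem{Q} S. Qin. Recurrence of vertex-reinforced random walk on $\ZZ$. arXiv:2612.44698.

\bibitem{QT} S. Qin and P. Tarr\`es. Continuous-time vertex-reinforced random walks on complete-like graphs. arXiv preprint, 2023.

\bibitem{RT} O. Raimond and P. Tarr\`es. Non-convergence to unstable equilibriums for continuous-time and discrete-time stochastic processes. arXiv:2311.02978.

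\bibitem{RWZ} M. Romero, M. Wrochna and S. \v{Z}ivn\'y. Pliability and approximating Max-CSPs. arXiv:1911.03204.

\bibitem{Sc} B. Schapira. A 0-1 law for vertex-reinforced random walks on $\ZZ$ with weight of order $k^\alpha$, $\alpha<1/2$. arXiv:1107.2505.

\bibitem{Si} A. Singh. Recurrence for vertex-reinforced random walks on $\ZZ$ with weak reinforcements. \emph{Electron. Commun. Probab.}, 19, 2014.

\bibitem{Ta} V. B. Tadi\'c. Convergence and convergence rate of stochastic gradient search in the case of multiple and non-isolated extrema. arXiv:0907.1020.

\bibitem{T04} P. Tarr\`es. Vertex-reinforced random walk on $\ZZ$ eventually gets stuck on five points. \emph{Ann. Probab.}, 32(3B):2650--2701, 2004.

\bibitem{V01} S. Volkov. Vertex-reinforced random walk on arbitrary graphs. \emph{Ann. Probab.}, 29(1):66--91, 2001.

\end{thebibliography}

\end{document}
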